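# A short proof of interior observability for waves outside a light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jena proved that Dirichlet waves with time-dependent lower order terms are observable in $L^2\times H^{-1}$ from the part of the usual boundary collar that lies outside a light cone. His proof, and the later one of Fu and Liao, add a second time variable and use a Carleman estimate for an ultrahyperbolic operator. We give a short proof with one time variable. We write the solution as $z_t+\mu z$ with $\mu$ large. This reduces the theorem, without any weights, to an estimate at the energy level, which follows from the classical Carleman computation.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open set with smooth boundary and outer unit normal $\nu$. Fix $x_0\in\mathbb R^n$, $\sigma>0$ and $T>R:=\sup_\Omega|x-x_0|$. Put
$$Q=(-T,T)\times\Omega,\qquad \Gamma_+=\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\},\qquad D=\{(t,x):|t|<|x-x_0|\}.$$
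Let $O$ be the open $\sigma$-neighbourhood of $\Gamma_+$ in $\mathbb R^n$, and put
$$\omega=O\cap\Omega,\qquad W_0=((-T,T)\times\omega)\cap D.$$

Write $\partial=(\partial_t,\nabla)$, $\Box=-\partial_t^2+\Delta$, and
$$L=\Box+X\cdot\partial+V,\qquad X\in C^\infty(\overline Q;\mathbb R^{1+n}),\quad V\in C^\infty(\overline Q;\mathbb R).$$
For $(\phi_0,\phi_1)\in L^2(\Omega)\times H^{-1}(\Omega)$, let $\phi$ solve
$$L\phi=0\ \text{ in }Q,\qquad \phi=0\ \text{ on }(-T,T)\times\partial\Omega,\qquad(\phi,\phi_t)|_{t=-T}=(\phi_0,\phi_1).$$
We say that *observability holds from* $W\subset Q$ if there is a constant $C$ such that, for all such data,
$$\|\phi_0\|_{L^2(\Omega)}^2+\|\phi_1\|_{H^{-1}(\Omega)}^2\le C\int_W|\phi|^2. \tag{1}$$

**Theorem 1** (Jena [5, Theorem 1.2]).

**(a)** If $x_0\notin\overline\Omega$, observability holds from $W_0$.

**(b)** If $x_0\in\overline\Omega$, observability holds from $W=U\cap Q$ for every open set $U\subset\mathbb R^{1+n}$ containing $\overline{W_0}$.

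By the usual duality [7], this gives exact controllability of the adjoint equation in $H_0^1\times L^2$, with $L^2$ controls acting on these sets.

In [5], the hypothesis in (b) is written "$W$ open, $\overline{W_0}\subset W\subset Q$". This needs interpretation, since $\overline{W_0}$ meets the lateral boundary of $Q$. Statement (b) is the meaning used in the proof in [5], which displaces the cone slightly. One could instead take the closure relative to $Q$. Section 5 settles that reading too: it is true for $x_0\in\Omega$ and false in general for $x_0\in\partial\Omega$. The proof of Theorem 1 does not use Section 5.

### Previous work

Shao [10] obtained boundary observability outside a light cone, using a Carleman weight that vanishes on the cone. He treated a vertex inside the domain by using two nearby centres. Jena [5] extended Shao's estimate to several time variables. Following Zhang [11], he applied it to $\int_{t_1}^{t_2}\phi(s,x)\,ds$.

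The simplest earlier proof I know is that of Fu and Liao [1], who also allow variable principal coefficients and bounded potentials, and reduce the observation set further. They showed that the classical weight, with a cutoff, already confines the observation to the exterior of the cone. We use that idea in Proposition 5(i). Their proof still needs the two-time function, an ultrahyperbolic Carleman inequality, weighted bounds for nonlocal terms, and two energy lemmas in $L^2\times H^{-1}$.

Another route to $L^2$ observation uses Carleman estimates with sources in negative Sobolev spaces [4, 3, 2].

### What is new

The main new step is Proposition 2. It passes from the energy level to (1) for an arbitrary observation set, and it replaces all of the two-time machinery. For time-independent coefficients such changes of level are well known; see [7] and Perrin [9]. The classical device is a time primitive whose initial value solves an elliptic problem. With time-dependent coefficients, that primitive solves the equation only up to an error as large as its energy. We use a damped primitive, which makes the error small.

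We also treat a vertex in $\overline\Omega$ by perturbing the weight without enlarging $\Gamma_+$. This handles interior and boundary vertices together.

No Carleman, unique continuation or observability theorem is quoted below. We do not reprove the ultrahyperbolic estimate of [5], which is no longer needed. As in the statement of [5, Theorem 1.2], the constant in (1) is not made explicit.

## 2. Notation and standard facts

Translate so that $x_0=0$. We may take all functions real. Integrals are over $Q$ unless indicated otherwise, and $\|\cdot\|$ is the norm of $L^2(Q)$. Put
$$\mathcal Z=\{z\in C^\infty(\overline Q):z=0\text{ on }[-T,T]\times\partial\Omega\},$$
$$\|z\|_{1,A}^2=\int_{A\cap Q}(z^2+|\partial z|^2),\qquad N(z)^2=\max_{|t|\le T}\int_\Omega(z^2+|\partial z|^2)(t,x)\,dx.$$

Besides the Lax–Milgram theorem and elliptic regularity, we use two textbook facts; see [8].

First, the map $(\phi_0,\phi_1)\mapsto\phi$ is continuous from $L^2\times H^{-1}$ to $L^2(Q)$, and data in $C_c^\infty(\Omega)^2$ give $\phi\in\mathcal Z$. So it suffices to prove (1) for such data.

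Second, the energy inequality, averaged over initial times in $(-\tau,\tau)$, gives
$$N(z)\le C_\tau\big(\|z\|_{1,\{|t|<\tau\}}+\|Lz\|\big)\qquad(z\in\mathcal Z,\ 0<\tau<T). \tag{2}$$

From now on $U$ is an open subset of $(-T,T)\times\mathbb R^n$. We say that $U$ *observes energy* if, for some compact $K\subset U$,
$$N(z)\le C\big(\|Lz\|+\|z\|_{1,K}\big)\qquad\text{for all }z\in\mathcal Z. \tag{3}$$

## 3. From the energy level to $L^2\times H^{-1}$

**Proposition 2.** If $U$ observes energy, then observability holds from $U\cap Q$.

*Proof.* Take data in $C_c^\infty(\Omega)^2$. Write $X=(a,b)$, with $a$ the time component. Let $\mu\ge2$ be large. Constants $C$ will not depend on $\mu$.

**Step 1: a damped primitive.** Solve the Dirichlet problem
$$(\Delta+b\cdot\nabla+V-\mu a-\mu^2)z_0=\phi_1-(\mu+a)\phi_0,\qquad z_0|_{\partial\Omega}=0, \tag{4}$$
with the coefficients evaluated at $t=-T$. For large $\mu$ the problem is coercive, so it has a solution $z_0\in C^\infty(\overline\Omega)$. Define $z\in\mathcal Z$ by
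$$z_t+\mu z=\phi,\qquad z(-T)=z_0.$$

Put $f=Lz$. Since $z_t=\phi-\mu z$ and $z_{tt}=\phi_t-\mu\phi+\mu^2z$, equation (4) says exactly that $f(-T)=0$. Since $L\phi=0$,
$$f_t+\mu f=X_t\cdot\partial z+V_tz.$$
Multiplying by $f$ and integrating gives $\mu\|f\|^2\le CN(z)\|f\|$. Hence
$$\|Lz\|\le C\mu^{-1}N(z). \tag{5}$$

**Step 2: observing $\phi$ observes $z$.** Let $K$ be as in (3). Choose $\theta\in C_c^\infty(U;[0,1])$ with $\theta=1$ on $K$. Squaring $\phi=z_t+\mu z$ and integrating by parts in $t$, we get
$$\int\theta^4\phi^2=\int\theta^4(z_t^2+\mu^2z^2)-4\mu\int\theta^3\theta_tz^2.$$
Young's inequality gives $4|\theta_t|(\mu\theta)^3\le\frac12(\mu\theta)^4+C$. Dividing this by $\mu^2$ and inserting it above, we obtain
$$\int\theta^4(z_t^2+z^2)\le\int_{U\cap Q}\phi^2+C\mu^{-2}N(z)^2. \tag{6}$$

Next, multiply $Lz$ by $\theta^6z$ and integrate by parts:
$$\int\theta^6|\partial z|^2\le2\int\theta^6z_t^2+C\int\theta^5|z|\big(|z|+|\partial z|+|Lz|\big).$$
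Write $\theta^5|z||\partial z|=(\theta^2|z|)(\theta^3|\partial z|)$ and absorb the gradient on the left. This gives
$$\|z\|_{1,K}^2\le C\int\theta^4(z_t^2+z^2)+C\|Lz\|^2. \tag{7}$$

**Step 3: conclusion.** By (3) and (5)–(7),
$$N(z)^2\le C\int_{U\cap Q}\phi^2+C\mu^{-2}N(z)^2.$$
Fix $\mu$, independently of the data, so large that the last term is absorbed. The identity $\phi_0=z_t(-T)+\mu z_0$ and equation (4) give
$$\|\phi_0\|_{L^2}+\|\phi_1\|_{H^{-1}}\le C_\mu N(z).$$
This proves (1). ∎

## 4. The estimate at the energy level

Put $\Sigma=\mathbb R\times\overline{\Gamma_+}$. A *weight* is a function
$$\psi(t,x)=\rho(x)-\tfrac c2t^2,$$
where $\rho\in C^\infty(\mathbb R^n)$ and, for some $\kappa>c>0$,
$$\nabla^2\rho\ge\kappa I,\qquad\min_{\mathbb R^n}\rho=0,\qquad\partial_\nu\rho\le0\ \text{ on }\partial\Omega\setminus\Gamma_+.$$
The following Carleman estimate is classical (compare [6]). We include the proof.

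**Lemma 3.** Let $\psi$ be a weight and $\delta>0$. There are $C$ and $\lambda_0\ge1$ such that
$$\lambda\int e^{2\lambda\psi}(u^2+|\partial u|^2)\le C\int e^{2\lambda\psi}|Lu|^2$$
for all $\lambda\ge\lambda_0$ and all $u\in\mathcal Z$ supported in $\{\psi\ge\delta,\ |t|<T\}\setminus\Sigma$.

*Proof.* Put $w=e^{\lambda\psi}u$ and
$$Y=ct\,\partial_t+\nabla\rho\cdot\nabla,\qquad m=\operatorname{div}Y=c+\Delta\rho,\qquad q=|\nabla\rho|^2-c^2t^2,\qquad k=\kappa+c.$$
Then
$$e^{\lambda\psi}\Box u=Pw-\lambda Mw-k\lambda w,\qquad Pw=\Box w+\lambda^2qw,\qquad Mw=2Yw+(m-k)w. \tag{8}$$

Integration by parts, with $w=0$ on the lateral boundary, gives
$$
\begin{aligned}
-\int2Yw\,\Box w&=\int\Big[2\nabla^2\rho(\nabla w,\nabla w)-2cw_t^2-m(|\nabla w|^2-w_t^2)\Big]-\int_{-T}^T\!\int_{\partial\Omega}\partial_\nu\rho\,(\partial_\nu w)^2,\\
-\int(m-k)w\,\Box w&=\int(m-k)(|\nabla w|^2-w_t^2)-\frac12\int(\Delta m)w^2,\\
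-\int qw\,Mw&=\int(Yq+kq)w^2.
\end{aligned}
$$
The boundary contribution is nonnegative, since $w$ vanishes near $\Sigma$. Adding the first two lines and $\lambda^2$ times the third, we get
$$-\int Pw\,Mw\ge(\kappa-c)\int|\partial w|^2+\lambda^2\int(Yq+kq)w^2-C\int w^2. \tag{9}$$

If $y$ is the minimum point of $\rho$, then
$$0=\rho(y)\ge\rho(x)+\nabla\rho(x)\cdot(y-x)+\tfrac c2|y-x|^2\ge\rho(x)-\tfrac1{2c}|\nabla\rho(x)|^2.$$
Thus $q\ge2c\psi\ge2c\delta$ on the support of $w$. Also
$$Yq=2\nabla^2\rho(\nabla\rho,\nabla\rho)-2c^3t^2\ge2cq.$$
So for large $\lambda$, the right side of (9) is at least a positive constant times
$$J:=\int(|\partial w|^2+\lambda^2w^2).$$

Finally, $\int e^{2\lambda\psi}(u^2+|\partial u|^2)\le CJ$. Together with (8), this yields
$$\lambda J\le-C\lambda\int Pw\,Mw\le C\|Pw-\lambda Mw\|^2\le C\|e^{\lambda\psi}Lu\|^2+CJ.$$
For large $\lambda$ the last term is absorbed. ∎

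Call an open set $A\subset\mathbb R^{1+n}$ *controlled* (from $U$) if there is a compact $K\subset U$ such that, for every $\varepsilon>0$,
$$\|z\|_{1,A}\le\varepsilon N(z)+C_\varepsilon\big(\|Lz\|+\|z\|_{1,K}\big)\qquad\text{for all }z\in\mathcal Z. \tag{10}$$
Finite unions of controlled sets are controlled.

**Lemma 4.** Let $\psi$ be a weight, $\delta>0$, and $G=\{\psi\ge\delta\}\cap(\mathbb R\times\overline\Omega)$. If $G\subset\{|t|<T\}$ and $G\cap\Sigma\subset U$, then $\{\psi>3\delta\}$ is controlled.

*Proof.* Choose $\theta\in C_c^\infty(U;[0,1])$ equal to $1$ near the compact set $G\cap\Sigma$, and let $K=\operatorname{supp}\theta$. Choose $\beta\in C^\infty(\mathbb R;[0,1])$ equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$.

Lemma 3 applies to $u=(1-\theta)\beta(\psi)z$. We have $u=z$ on the open set $\{\psi>2\delta\}\setminus K$, and $|Lu|\le|Lz|+C(|z|+|\partial z|)$ everywhere. Hence
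$$e^{3\lambda\delta}\|z\|_{1,\{\psi>3\delta\}\setminus K}\le Ce^{2\lambda\delta}N(z)+C_\lambda\big(\|Lz\|+\|z\|_{1,K}\big).$$
Divide by $e^{3\lambda\delta}$, add $\|z\|_{1,K}$ to both sides, and take $\lambda$ large. ∎

**Proposition 5.**

(i) If $\Sigma\cap D\subset U$, then every point of $D$ lies in a controlled set.

(ii) If $0\in\overline\Omega$ and $\Sigma\cap\overline D\subset U$, then so does the vertex $(0,0)$.

Consequently, $U$ observes energy if $0\notin\overline\Omega$ and $\Sigma\cap D\subset U$, or if $0\in\overline\Omega$ and $\Sigma\cap\overline D\subset U$.

*Proof.* (i) Given $(t_1,x_1)\in D$, choose $\delta>0$ and then $c\in(0,1)$ with
$$6\delta<|x_1|^2-t_1^2,\qquad(1-c)R^2<2\delta.$$
The function $\psi=\frac12(|x|^2-ct^2)$ is a weight, and $\psi(t_1,x_1)>3\delta$. On $G$ we have
$$ct^2\le|x|^2-2\delta<c|x|^2.$$
So $G\subset D\cap\{|t|<T\}$, and Lemma 4 applies.

(ii) Choose $h\in C_c^\infty(\mathbb R^n)$ with
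$$\nabla h(0)\ne0,\qquad\partial_\nu h\le0\ \text{ on }\partial\Omega.$$
If $0\in\Omega$, take $h$ supported in $\Omega$. If $0\in\partial\Omega$, take a boundary defining function that is positive in $\Omega$. Multiplying $h$ by a small positive constant, we may assume $\nabla^2h\ge-I$. For $0<\eta<\frac12$, put
$$\rho=\tfrac12|x|^2+\eta h-\min_{\mathbb R^n}\big(\tfrac12|x|^2+\eta h\big),\qquad\kappa=1-\eta,\qquad c=1-2\eta.$$
This defines a weight $\psi$. Since $\nabla\rho(0)\ne0$, we have $\psi(0,0)=\rho(0)>0$.

By compactness, there is $\gamma\in(0,T-R)$ such that $\Sigma\cap\{|t|\le|x|+\gamma\}\subset U$. Where $\psi\ge0$, we have
$$(1-2\eta)t^2\le|x|^2+4\eta\sup|h|.$$
Fix $\eta$ so small that this implies $|t|\le|x|+\gamma$ for $|x|\le R$. Lemma 4 with $\delta=\rho(0)/4$ proves (ii).

For the last assertion, note that $(0,x)\in D$ whenever $x\ne0$. So in either case finitely many controlled sets cover $\{0\}\times\overline\Omega$. Their union contains $(-\tau,\tau)\times\Omega$ for some $\tau>0$. Inserting (10) into (2), with $\varepsilon$ small, gives (3). ∎

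**Proof of Theorem 1.** For (a), take
$$U=U_0:=((-T,T)\times O)\cap D.$$
This set contains $\Sigma\cap D$, because $\overline{\Gamma_+}\subset O$ and $T>R$. Also $U_0\cap Q=W_0$.

For (b), every point of $\overline{\Gamma_+}$ is a limit of points of $\omega\setminus\{0\}$. Hence $\Sigma\cap\overline D\subset\overline{W_0}\subset U\cap\{|t|<T\}$, and we replace $U$ by this last set.

In both cases $U$ observes energy by Proposition 5, and Proposition 2 gives (1). ∎

## 5. Complement: the closure relative to $Q$

An open set $W\subset Q$ containing $\overline{W_0}\cap Q$ need not have the form in Theorem 1(b). Its margin around the cone may shrink to zero at the lateral boundary.

**Proposition 6.** If $x_0\in\Omega$, observability holds from every open $W\subset Q$ containing $\overline{W_0}\cap Q$.

*Proof.* Again let $x_0=0$. Put $U=W\cup U_0$, so that $U\cap Q=W$. Let $\widehat U$ be the union of all sets controlled from $U$. It contains $U$ trivially, and it contains $D$ by Proposition 5(i). Each compact subset of $\widehat U$ lies in a single controlled set.

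It suffices to show that
$$(\pm|p|,p)\in\widehat U\qquad\text{for every }p\in\partial\Omega. \tag{11}$$
Indeed, Proposition 5 then applies to $\widehat U\cap\{|t|<T\}$ and gives (3) for a compact subset of $\widehat U$. By (10), $U$ also observes energy, and Proposition 2 finishes the proof.

Let $p'$ be the first point of $\partial\Omega$ on the segment from $0$ to $p$. We claim that $p'\in\overline{\Gamma_+}$. Suppose not, and let $d$ be the signed distance to $\partial\Omega$, positive inside. Then $x\cdot\nabla d\ge0$ on $\partial\Omega$ near $p'$, so $x\cdot\nabla d\ge-Cd$ in $\Omega$ near $p'$. Thus $s^Cd(sp')$ is positive and nondecreasing for $s<1$ close to $1$. This contradicts $d(p')=0$.

The segment therefore contains a point $y\in\omega\setminus\{0\}$, and $(|y|,y)\in\overline{W_0}\cap Q\subset W$. Put $\ell=|p|-|y|>0$. Every point $x\ne y$ of the ball $\overline B(p,\ell)$ satisfies $|x|>|y|$. Hence
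$$\{|y|\}\times\overline B(p,\ell)\subset W\cup D\subset\widehat U.$$
For small $r>0$, the set
$$A=(|y|-r,|y|+r)\times B(p,\ell+3r)$$
is therefore controlled.

For $s<t$, the standard local energy inequality bounds the energy of $z$ in $\Omega\cap B(p,r)$ at time $t$ by a constant times the sum of $\|Lz\|^2$ and its energy in $\Omega\cap B(p,r+t-s)$ at time $s$. Integrating over $|s-|y||<r$ and $|t-|p||<r$ gives
$$\|z\|_{1,\,(|p|-r,|p|+r)\times B(p,r)}\le C\big(\|z\|_{1,A}+\|Lz\|\big).$$
So $(|p|,p)\in\widehat U$. The same argument backwards in time completes (11). ∎

For a boundary vertex, classical whispering gallery waves show that this reading must be excluded.

**Proposition 7.** Let $\Omega$ be the unit disc, $x_0=(1,0)$ and $L=\Box$. The open set
$$W=\{(t,x)\in Q:|t|<|x-x_0|+1-|x|\}$$
contains $\overline{W_0}\cap Q$, but observability from $W$ fails.

*Proof.* The inclusion is clear. We may use complex solutions, by taking real and imaginary parts.

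In polar coordinates, let $f_k(r)e^{ik\vartheta}$, with $f_k$ real, be the lowest $L^2$-normalized Dirichlet eigenfunction of angular frequency $k$. Let $j_k^2$ be its eigenvalue. Testing the Rayleigh quotient with fixed profiles supported near $r=1$ gives $\limsup j_k/k\le1$. On the other hand,
$$\frac{j_k^2}{k^2}-1=\frac1{k^2}\int_\Omega|f_k'|^2+\int_\Omega(r^{-2}-1)f_k^2.$$
So $j_k/k\to1$ and both terms on the right tend to zero. In particular, $f_k^2\,dx$ converges weakly to $d\vartheta/2\pi$ on the unit circle.

Fix $\varepsilon\in(0,1)$. Let $\alpha$ be smooth, real and $2\pi$-periodic, supported within $\varepsilon$ of $2\pi\mathbb Z$, with $\int_0^{2\pi}\alpha^2=2\pi$. Let $\chi(r)$ be smooth, zero near $0$, with $\chi(1)=1$. Put
$$g=\chi(r)\alpha(\vartheta-t),\qquad v_k=f_k(r)e^{i(k\vartheta-j_kt)}.$$
Then
$$\Box(gv_k)=v_k\Box g+2g_r\,\partial_rv_k+2ig_\vartheta(kr^{-2}-j_k)v_k=o(k)\quad\text{in }L^2(Q).$$

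Let $u_k$ be the free Dirichlet wave with the same Cauchy data as $gv_k/j_k$ at $t=-T$. By the energy inequality, the solution $\phi^k=\partial_tu_k$ satisfies
$$\phi^k=-igv_k+o(1)\quad\text{in }C([-T,T];L^2(\Omega)).$$
Hence $\|\phi^k(-T)\|_{L^2}\to1$, and $|\phi^k|^2\,dx\,dt$ converges weakly to the measure $\alpha(\vartheta-t)^2\,d\vartheta\,dt/2\pi$ on $\{r=1\}$.

At any point of $\overline W$ in the support of this measure, $|t|\le|e^{i\vartheta}-1|\le2|\sin(t/2)|+\varepsilon$. Therefore
$$\limsup_{k\to\infty}\int_W|\phi^k|^2\le\operatorname{meas}\{t:|t|\le2|\sin(t/2)|+\varepsilon\}.$$
The right side tends to $0$ with $\varepsilon$, so (1) cannot hold. ∎
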